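\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Classifying the Eckmann--Hilton operads\\ of theories of $n$-category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the operadic approach to higher categories a theory is specified by a contractible globular operad. We determine how far such theories can differ on the degenerate objects that make up the Periodic Table. The algebras for an $m$-operad with one cell in each dimension below $m$ are the algebras for a classical operad, its symmetrisation. Batanin showed that this is an $E_m$-operad when the $m$-operad is contractible and cofibrant. We prove that, for $m\geq 2$, a simplicial operad is weakly equivalent to the symmetrisation of a contractible $m$-operad if and only if it is contractible in arities $0$ and $1$ and receives a map from $E_m$ that is surjective on $\pi_0$ and $\pi_1$. We then realise each of these operads by contractible globular operads in sets. For example, one contractible $2$-operad realises exactly those simply connected spaces that are infinite loop spaces, and there are continuum many theories of weak $3$-category, no two of which yield the same class of braided monoidal categories.
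\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

According to Batanin \cite{bat98} and Leinster \cite{lei}, weak $n$-categories are algebras for a contractible globular operad. There are many such operads, and the choice is often left open. For instance, Cheng \cite{che} compares Trimble's definition with Batanin's by showing that every Trimble-like theory is the theory of algebras for \emph{some} contractible globular operad. One would like to know how much such a statement says about a theory.

It cannot say everything. The operad for strict $n$-categories is contractible, and strict $3$-groupoids miss the $3$-type of the $2$-sphere \cite{sim}. At the other extreme are the freely generated theories, and for Grothendieck's version of these a proof of the homotopy hypothesis has recently been announced \cite{oai}. The question is what else contractibility allows.

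We answer this question for the Periodic Table of Baez and Dolan \cite{bd}, a standard test for definitions of $n$-category (see for example \cite{cg,cc}). The table predicts that a higher category with one cell in each dimension below $m$ amounts to an $E_m$-algebra. Batanin \cite{bat07,bat08} made this precise using \emph{$m$-operads}, which parametrise the composition of $m$-cells over a strict $(m-1)$-skeleton. He showed that the degenerate algebras for an $m$-operad $P$ are the algebras for a classical operad $\sym P$. This operad records everything that Eckmann--Hilton arguments can extract from $P$. He also showed that $\sym P$ is an $E_m$-operad if $P$ is contractible and cofibrant. For the strict theory it is the commutative operad.

Our main result, Theorem~\ref{main}, lists all the possibilities.

\begin{quote}\itshape
Let $m\geq2$. A simplicial operad $O$ is weakly equivalent to $\sym P$ for some contractible $m$-operad $P$ if and only if $O(0)$ and $O(1)$ are contractible and there is a morphism $E_m\lra O$, in the homotopy category, that is surjective on $\pi_0$ and $\pi_1$ in every arity.
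\end{quote}

Thus a contractible theory must give its degenerate algebras an $E_m$-structure, but it may impose almost any further operadic structure on them. We draw three consequences.
\begin{itemize}
\item Every later row of the Periodic Table can occur as the second row. For each $0\leq j\leq\infty$ there is a contractible $2$-operad that realises a simply connected space exactly when it is a $j$-fold loop space.
\item The space of ways to multiply two cells, which ought to be $S^{m-1}$, can have the homotopy type of any simply connected space.
\item For every variety of groups there is a theory of weak $3$-category whose doubly degenerate objects are the braided monoidal categories in which the pure braid groups act through that variety.
\end{itemize}

The idea is already visible for $m=2$ and two inputs. Two labelled $2$-cells can be arranged vertically in two ways $V,V'$ and horizontally in two ways $H,H'$. Whiskering gives maps from each of $P(V),P(V')$ to each of $P(H),P(H')$, and the binary part of $\sym P$ is the colimit of this diagram. The \emph{homotopy} colimit is a circle, as the four spaces are contractible. We want the \emph{strict} colimit to be a given connected space $Y$.

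Draw a circle in $Y$, made of two arcs $v,v'$ between points $h,h'$. Let $P(H)$ and $P(H')$ be the spaces of paths in $Y$ starting at $h$ and at $h'$. Let $P(V)$ and $P(V')$ be the spaces of triangles in $Y$ with base $v$ and with base $v'$. All four are contractible, and a triangle restricts to its two free sides. Two paths out of $h$ that are homotopic relative to their endpoints are sides of two triangles whose other sides agree, so they are identified in the colimit. Hence only the endpoint of a path survives, provided that the circle generates $\pi_1Y$. Our task is to do this in all arities at once, compatibly with substitution and in the presence of nullary operations.

In Section~\ref{one} we recall $m$-operads and prove that the conditions are necessary. In Section~\ref{two} we construct a contractible $m$-operad from any $O$ satisfying them. The spaces of paths and triangles become homotopy limits in the sense of Bousfield and Kan \cite{bk}, over posets built from Berger's complete graphs \cite{ber}. In Section~\ref{three} we compute the symmetrisation of this $m$-operad, by cutting a homotopy into pieces each of which is invisible to some pasting diagram. In Section~\ref{four} we use Cheng's distributive law \cite{che} to pass to globular operads in sets. Section~\ref{five} contains the examples.

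\subsection*{Remarks on the scope of the classification}

The classification is of the operads governing degenerate algebras. We do not classify the resulting homotopy theories of higher categories with many objects. The operads we construct are not Trimble-like by construction, and we make no claim about the Periodic Table of Trimble's own theory. Necessity is proved for simplicial $m$-operads in Batanin's pruned sense. For globular operads in sets we prove the realisation half.

\section{Higher operads and their symmetrisations}\label{one}

This section fixes the definitions, states the two results that we need from the literature, and proves the easier half of the classification. We fix $m\geq2$ throughout.

Classical operads are symmetric and indexed by finite sets. Thus an operad $O$ has units and, for each function $f:I\lra B$ with fibres $I_b$, a composition map
\[O(B)\times\prod_{b\in B}O(I_b)\lra O(I),\qquad (y,(x_b))\longmapsto y(x_b).\]
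The fibres may be empty. Weak equivalences and fibrations of simplicial operads, classical or higher, are defined aritywise \cite{bm07}. We write $N$ for the nerve of a category.

\subsection{Complete graphs}

We use Berger's complete graphs, with some extra labels adjoined so that meets exist.

\begin{definition}
Let $\Lambda$ be the poset with elements $+_p$, $-_p$ and $0_p$ for $0\leq p<m$, with order generated by
\[\pm_{p+1}\ <\ 0_p\ <\ \pm_p .\]
It has an involution $\lambda\mapsto-\lambda$ that exchanges $+_p$ with $-_p$ and fixes $0_p$.
\end{definition}

The only incomparable pairs are $+_p,-_p$, and their meet is $0_p$. So every non-empty subset of $\Lambda$ has a meet. The maximal elements are $+_0$ and $-_0$.

\begin{definition}
A \textbf{graph} on a finite set $I$ is a family of labels $x(i,j)\in\Lambda$, for distinct $i,j\in I$, such that $x(j,i)=-x(i,j)$. Graphs on $I$ form a poset $\cl G(I)$ under the pointwise order. These posets form an operad, with
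\[y(x_b)(i,j)=\begin{cases}x_b(i,j)&\text{if }fi=fj=b,\\ y(fi,fj)&\text{if }fi\neq fj.\end{cases}\]
We single out two kinds of graph.
\begin{enumerate}
\item $\cl K(I)$ consists of the graphs with no label $0_p$ in which the positive labels define a total order on $I$. These form a suboperad $\cl K$.
\item $\Ord(I)\subseteq\cl K(I)$ consists of the graphs $T$ in which $T(i,j)=+_p$ and $T(j,k)=+_q$ imply $T(i,k)=+_{\min(p,q)}$. These are the \textbf{$m$-ordinals}.
\end{enumerate}
An $m$-ordinal is \textbf{flat} if all its labels are $\pm_0$.
\end{definition}

Every element of $\cl K(I)$ lies below the flat ordinal with the same total order. Up to the numbering of labels and the direction of the order, $\cl K$ is the complete graph operad and $\Ord(I)$ is the Milgram poset.

\begin{theorem}[Berger \cite{ber}; Balteanu, Fiedorowicz, Schw\"anzl and Vogt \cite{bfsv}]\label{berger}
The operad $N\cl K$ is weakly equivalent to the little $m$-cubes operad, and each inclusion $N\Ord(I)\lra N\cl K(I)$ is a weak equivalence.
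\end{theorem}

We therefore put $E_m=N\cl K$. Since $m\geq2$, the poset $\Ord(I)$ is connected.

\subsection{Higher operads}\label{higher}

\begin{definition}
Let $T\in\Ord(I)$ and $S\in\Ord(B)$. A \textbf{map} $f:T\lra S$ is a function $I\lra B$ such that $S(fi,fj)\leq T(i,j)$ whenever $fi\neq fj$. Its \textbf{fibres} are the restrictions $T_b=T|I_b$.

An \textbf{$m$-operad} $P$, in a category with finite products, consists of an object $P(T)$ for each $m$-ordinal, units for the one-element ordinals, and a composition map
\[P(S)\times\prod_{b\in B}P(T_b)\lra P(T)\]
for each $f:T\lra S$, satisfying the associativity and unit laws. An $m$-operad in simplicial sets or spaces is \textbf{contractible} if every $P(T)$ is contractible.
\end{definition}

These are the pruned $(m-1)$-terminal $m$-operads of \cite{bat07}. If $S\leq T$ in $\Ord(I)$ then the identity of $I$ is a map $T\lra S$, and composing with units gives $P(S)\lra P(T)$. So $P$ restricts to a functor on $\Ord(I)$.

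The connection with globular operads is as follows. An $m$-pasting diagram is a planar tree, and its $m$-cells are the nodes of height $m$. They form an $m$-ordinal: if $i$ is to the left of $j$, and their branches part at height $p$, the label of $(i,j)$ is $+_p$. We use three combinatorial facts from \cite{bat07}.
\begin{itemize}
\item[(T1)] Substituting pasting diagrams into a pasting diagram induces a map from the ordinal of the result to the ordinal of the original. Its fibres are the ordinals of the diagrams substituted for the $m$-cells.
\item[(T2)] Every $m$-ordinal comes from a unique \emph{pruned} tree, that is, one with no branch ending below height $m$. Every map of $m$-ordinals comes from a substitution between pruned trees.
\item[(T3)] Any tree can be pruned by a substitution that replaces each $m$-cell by a single $m$-cell and each short branch by an identity.
\end{itemize}
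By (T1), an $m$-operad assigns operations to all $m$-pasting diagrams. An algebra for it is a strict $(m-1)$-category with an object of $m$-cells between any two parallel $(m-1)$-cells, on which these operations act.

\begin{examples}\mbox{}
\begin{enumerate}
\item A classical operad $O$ gives an $m$-operad $\des O$, with $(\des O)(T)=O(I)$ for $T\in\Ord(I)$.
\item Put $\kappa(T)=N\{x\in\cl K(I):x\leq T\}$. This is a sub-$m$-operad of $\des E_m$, because $S(T_b)\leq T$ for each map $T\lra S$. It is contractible, as each of these posets has a greatest element.
\end{enumerate}
\end{examples}

The homotopy colimit of $\kappa$ over $\Ord(I)$ is the nerve of the poset of pairs $x\leq T$, and this deformation retracts onto the pairs $T\leq T$. So Theorem~\ref{berger} gives a weak equivalence
\begin{equation}\label{hocolim}
\hocolim_{T\in\Ord(I)}\kappa(T)\stackrel{\sim}{\lra}E_m(I).
\end{equation}

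\begin{definition}
The \textbf{symmetrisation} $\sym$ is the left adjoint of the functor $\des$ on simplicial operads. A \textbf{degenerate algebra} for a simplicial $m$-operad $P$ is a simplicial set $A$ with a map $P\lra\des\mathrm{End}(A)$. Equivalently, it is an algebra for $\sym P$.
\end{definition}

\begin{theorem}[Batanin \cite{bat07}; see also \cite{bat17}]\label{batanin}
If $Q$ is a cofibrant contractible $m$-operad then $\sym Q$ is weakly equivalent to the little $m$-cubes operad.
\end{theorem}

For such a $Q$, any map $Q\lra\kappa$ induces a weak equivalence $\sym Q\lra E_m$. Indeed, by (\ref{hocolim}) the induced map is surjective on homotopy groups in each arity. Source and target have isomorphic homotopy groups by Theorem~\ref{batanin}. These are finitely generated abelian groups or pure braid groups, so they are Hopfian and the surjections are isomorphisms.

\begin{definition}
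Let $P$ be a contractible simplicial $m$-operad. Choose a cofibrant contractible $Q$ with a map $Q\lra P\times\kappa$. The span
\[E_m\stackrel{\sim}{\longleftarrow}\sym Q\lra\sym P\]
defines the \textbf{canonical morphism} $\varepsilon_P:E_m\lra\sym P$ in the homotopy category of simplicial operads.
\end{definition}

This does not depend on the choice, since every such $Q$ maps over $P\times\kappa$ to a fixed cofibrant replacement of $P\times\kappa$.

\subsection{What contractibility forces}

\begin{definition}
A morphism $E_m\lra O$ in the homotopy category is \textbf{admissible} if
\begin{itemize}
\item $O(I)$ is contractible for $|I|\leq1$, and
\item for every $I$, the space $O(I)$ is connected and $\pi_1E_m(I)\lra\pi_1O(I)$ is surjective.
\end{itemize}
\end{definition}

\begin{lemma}\label{surj}
For any simplicial $m$-operad $P$ the map
\[\colim_{T\in\Ord(I)}P(T)\lra(\sym P)(I)\]
is surjective. It is bijective if $|I|\leq1$.
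\end{lemma}

This is part of Batanin's symmetrisation formula \cite{bat07}; the part we need has a short proof.

\begin{proof}
For surjectivity it is enough to see that the images are closed under composition. Take $f:I\lra B$ and simplices of $P(S)$ and of the $P(T_b)$, where $S\in\Ord(B)$ and $T_b\in\Ord(I_b)$. By moving up in these posets we may assume that $S$ and the $T_b$ are flat. Let $T$ be the flat ordinal on $I$ with the lexicographic order. Then $f$ is a map $T\lra S$ with fibres $T_b$, so the composite comes from $P(T)$.

For injectivity put $A=P(\emptyset)\sqcup P(1)\sqcup\{\infty\}$. Let $P$ act on $A$ by composition when no input is $\infty$ and at most one lies in $P(1)$, and let the result be $\infty$ otherwise. This is a degenerate algebra, so $\sym P$ acts on $A$. Evaluating nullary operations, and evaluating unary operations at the unit, recovers each simplex of $P(\emptyset)$ or $P(1)$ from its image in $\sym P$.
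\end{proof}

\begin{proposition}\label{necessary}
If $P$ is contractible then $\varepsilon_P$ is admissible.
\end{proposition}

\begin{proof}
Lemma~\ref{surj} deals with arities $0$ and $1$. As $\Ord(I)$ is connected, it also shows that the symmetrisation of any contractible $m$-operad is aritywise connected.

Choose a trivial fibration $Q\lra P\times\kappa$ with $Q$ cofibrant, and put $Q'=Q\times_PQ$. There is a trivial fibration $Q'\lra P\times\kappa\times\kappa$, so $Q'$ is contractible. The map $Q\lra P$ is surjective, so it is the coequaliser of the reflexive pair $Q'\rightrightarrows Q$. Now $\sym$ preserves colimits, and reflexive coequalisers of operads are computed aritywise. We obtain a reflexive coequaliser of connected simplicial sets
\[(\sym Q')(I)\rightrightarrows(\sym Q)(I)\stackrel{q}{\lra}(\sym P)(I).\]
Lift $q$ to the connected covering of $(\sym P)(I)$ that belongs to the image of $\pi_1q$. The two composites from $(\sym Q')(I)$ to this covering lift the same map, and they agree on the diagonal. By connectedness they are equal. Hence the covering has a section, and $\pi_1q$ is surjective.
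\end{proof}

\section{Construction of a contractible $m$-operad}\label{two}

We now fix an admissible morphism $\varphi:E_m\lra O$ and build a contractible $m$-operad from it. We work in compactly generated spaces, and ``fibration'' means Hurewicz fibration \cite{str}. A trivial fibration is one that is also a homotopy equivalence.

Choose a trivial fibration of simplicial operads $W\lra E_m$ with $W$ cofibrant. Then $\varphi$ is represented by a map of topological operads $|W|\lra|O|$. In this section and the next we call this map $\varphi$, and we write $O$ for $|O|$ when it is used as a topological operad.

\subsection{The diagram of paths}

For a graph $x\in\cl G(U)$, let $W_x\subseteq|W(U)|$ be the realisation of the preimage of $N\{y\in\cl K(U):y\leq x\}$. This is contractible when $x$ is an $m$-ordinal. Put
\[X(U)=\{(w,\gamma): w\in|W(U)|,\ \gamma\text{ a path in }O(U)\text{ with }\gamma(0)=\varphi w\},\]
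and let $X(U,x)$ be the subspace where $w\in W_x$. We record the evident properties.
\begin{itemize}
\item $X$ is an operad under pointwise composition of paths, and evaluation at $1$ is an operad map $\pi:X\lra O$.
\item Each $\pi:X(U,x)\lra O(U)$ is a fibration. It is trivial for $|U|\leq1$, since both spaces are then contractible.
\item $X(U,x)\subseteq X(U,x')$ whenever $x\leq x'$.
\item Composition carries $X(B,y)\times\prod_bX(I_b,x_b)$ into $X(I,y(x_b))$.
\end{itemize}
Write $Z=X(\emptyset)$. If $z$ assigns nullary operations to some of the inputs of an operation $u$, we write $u\circ z$ for the result of inserting them.

\begin{definition}
For a finite set $I$, let $\cl C(I)$ be the poset of pairs $(U,x)$ with $U\subseteq I$ and $x\in\cl G(U)$, where
\[(U,x)\leq(U',x')\quad\text{if}\quad U'\subseteq U\ \text{ and }\ x|U'\leq x'.\]
For $T\in\Ord(I)$, let $\cl C(T)$ be the set of elements above $(I,T)$. Let $\cl C_1(I)$ be the set of elements with $|U|\leq1$.
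\end{definition}

Note that $\cl C_1(I)\subseteq\cl C(T)\subseteq\cl C(S)$ whenever $S\leq T$.

\begin{definition}
For $(U,x)\in\cl C(I)$, let $F_I(U,x)$ be the space of pairs $(o,u)$, where $o\in O(I)$ and $u:Z^{I\setminus U}\lra X(U,x)$ is a map with
\[\pi u(z)=o\circ\pi z\quad\text{for all }z.\]
For $(U,x)\leq(U',x')$ we send $(o,u)$ to $(o,u')$, where
\[u'(z)=u(z|_{I\setminus U})\circ z|_{U\setminus U'}.\]
\end{definition}

This makes $F_I$ a functor from $\cl C(I)$ to spaces over $O(I)$. The projection $F_I(U,x)\lra O(I)$ is a pullback of the map obtained by applying $\mathrm{Map}(Z^{I\setminus U},-)$ to $\pi$. So it is a fibration, and it is trivial if $|U|\leq1$. Also $F_I(I,x)=X(I,x)$.

\subsection{Spaces of sections}

\begin{definition}
Let $A$ be a simplicial subset of $N\cl C(I)$. A \textbf{section over $A$} consists of a point $o\in O(I)$ together with, for each simplex $c=(c_0\leq\dots\leq c_k)$ of $A$, a map
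\[s_c:\Delta^k\lra F_I(c_k)\]
lying over $o$. For each simplicial operator $\theta:[l]\lra[k]$ we require that $s_c\circ\theta$ be the image of $s_{c\theta}$ under $F_I(c_{\theta(l)})\lra F_I(c_k)$. We write $\Gamma(A)$ for the space of sections over $A$.
\end{definition}

This is the Bousfield--Kan formula, applied fibrewise over $O(I)$. We have $\Gamma(\emptyset)=O(I)$ and
\[\Gamma(A\cup A')=\Gamma(A)\times_{\Gamma(A\cap A')}\Gamma(A').\]

\begin{lemma}\label{sections}\mbox{}
\begin{enumerate}
\item For $A'\subseteq A$, the restriction $\Gamma(A)\lra\Gamma(A')$ is a fibration.
\item The map $\Gamma(N\cl C_1(I))\lra O(I)$ is a trivial fibration.
\item For $T\in\Ord(I)$, the space $\Gamma(N\cl C(T))$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach the finitely many non-degenerate simplices one at a time. Extending a section over a $k$-simplex $c$ means extending a map $\partial\Delta^k\lra F_I(c_k)$ over $\Delta^k$, within one fibre of $F_I(c_k)\lra O(I)$. The corresponding restriction map is a fibration, and it is trivial when $F_I(c_k)\lra O(I)$ is. This proves (1) and (2).

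The poset $\cl C(T)$ has a least element $e=(I,T)$. We build its nerve from the vertex $e$ by attaching the simplices $c$ and $(e<c)$ together, for each strict chain $c$ not containing $e$, in order of dimension. These two simplices have the same last vertex. So extending a section over both means filling a horn within a fibre, and the restriction map is a trivial fibration. Hence $\Gamma(N\cl C(T))$ is homotopy equivalent to $F_I(e)=X(I,T)$, and so to $W_T$.
\end{proof}

\begin{definition}
Put $P(T)=\Gamma(N\cl C(T))$ and $\Ot(I)=\Gamma(N\cl C_1(I))$.
\end{definition}

\subsection{The operad structure}

The extra labels $0_p$ were introduced for the following proof.

\begin{proposition}\label{structure}
$P$ is a contractible $m$-operad, $\Ot$ is an operad, and the restrictions $P\lra\des\Ot$ and $\Ot\lra O$ preserve these structures. For $S\leq T$, the resulting map $P(S)\lra P(T)$ is restriction of sections.
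\end{proposition}

\begin{proof}
Let $f:I\lra B$ be a function and let $c=(U,x)\in\cl C(I)$. Put $U_b=U\cap I_b$, and define a graph on $fU$ by
\[(f_*x)(b,b')=\bigwedge\{x(i,j):i\in U_b,\ j\in U_{b'}\}.\]
These meets are of non-empty sets. Put
\[f_*c=(fU,f_*x)\in\cl C(B),\qquad c|b=(U_b,x|U_b)\in\cl C(I_b).\]
Both assignments preserve the order, since shrinking $U$ or increasing $x$ can only increase the meets. They preserve the condition $|U|\leq1$. If $f$ is a map of ordinals $T\lra S$ and $x\geq T|U$, then $f_*x\geq S|fU$ and $x|U_b\geq T_b|U_b$. So in that case they carry $\cl C(T)$ into $\cl C(S)$ and $\cl C(T_b)$. Finally, for a further function $g$ out of $B$, associativity of meets gives $(gf)_*=g_*f_*$, and $f_*$ commutes with restriction to the fibres of $g$.

We next define
\[\mu:F_B(f_*c)\times\prod_{b\in B}F_{I_b}(c|b)\lra F_I(c).\]
Take $(o,u)$ and $(o_b,u_b)$ in the domain, and $z\in Z^{I\setminus U}$. Put $v_b=u_b(z|_{I_b\setminus U_b})$. If $b\notin fU$ then $v_b\in Z$, so we may form
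\[v=u\big((v_b)_{b\notin fU}\big)\in X(fU,f_*x).\]
Compose $v$ with the remaining $v_b\in X(U_b,x|U_b)$. The result lies in $X(U,x)$, because the composite of the graphs $f_*x$ and $x|U_b$ is at most $x$. Its image under $\pi$ is $o(o_b)\circ\pi z$. So we may set
\[\mu\big((o,u),(o_b,u_b)\big)=\Big(o(o_b),\ z\mapsto v\big((v_b)_{b\in fU}\big)\Big).\]

The map $\mu$ is natural in $c$. Increasing $x$ does not change the formula. When $U$ shrinks to $U'$, both ways round the naturality square give $v$ composed with the operations $v_b\circ z|_{U_b\setminus U'_b}$ for $b\in fU$, by associativity in $X$.

It is also associative. For composable functions $f$ and $g$, either bracketing first evaluates the factors containing no element of $U$, from the inside out, and passes the resulting elements of $Z$ as arguments to the next factor. It then composes the remaining operations in $X$, where composition is associative. The unit for a one-element set $I$ is given by the unit of $X$ at $U=I$ and the identity of $Z$ at $U=\emptyset$.

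Now define the composite of sections $s$ and $s^b$ by
\[s(s^b)_c(t)=\mu\big(s_{f_*c}(t),(s^b_{c|b}(t))_b\big),\qquad t\in\Delta^k,\]
for each $k$-simplex $c$. Naturality of $\mu$ shows that this is a section. The formula applies both to $P$ and to $\Ot$, and it commutes with the restrictions. The associativity and unit laws follow from those for $\mu$, the unit section being constant on each simplex. If $f$ is an identity and the $s^b$ are units, the formula returns $s_c$, which proves the last assertion. Contractibility is Lemma~\ref{sections}(3).
\end{proof}

\begin{remark}\label{constant}
A point $w\in W_T$, with the constant path, is a point of $F_I(I,T)$. Its images in the spaces $F_I(c)$ form a section that is constant on each simplex. By naturality of $\mu$, this defines a map of $m$-operads $W_T\lra P(T)$ over $\des O$. The same formula defines a map of operads $|W|\lra\Ot$ lifting $\varphi$.
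\end{remark}

\section{Comparison}\label{three}

In this section we show that the strict colimit of the contractible spaces $P(T)$ is $\Ot(I)$. We prove this for families indexed by any contractible complex, as we will need simplices here and pasting diagrams in Section~\ref{four}. We write $\Top(D,Y)$ for the set of continuous maps $D\lra Y$.

\subsection{Identifying lifts}

\begin{proposition}\label{key}
For every contractible finite CW complex $D$ and every finite set $I$, the function
\[\colim_{T\in\Ord(I)}\Top(D,P(T))\lra\Top(D,\Ot(I))\]
is a bijection. Moreover each $\Top(D,P(T))\lra\Top(D,\Ot(I))$ is surjective.
\end{proposition}

\begin{proof}
The map $P(T)\lra\Ot(I)$ is a fibration with non-empty total space and path-connected base. As $D$ is contractible, every map $D\lra\Ot(I)$ lifts. This proves surjectivity.

Fix $d:D\lra\Ot(I)$. For $N\cl C_1(I)\subseteq A\subseteq N\cl C(I)$, let $L(A)$ be the space of lifts of $d$ to $\Gamma(A)$, and abbreviate $L(N\cl C(T))$ to $L(T)$. Restrictions between these spaces are fibrations, and $L$ turns unions into fibre products. Write $s\approx s'$ if two lifts have the same image in the colimit. We must show that this always holds.

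Say that $s,s'\in L(T)$ are \emph{homotopic relative to $A$} if they are joined by a path whose image in $L(A)$ is constant. For $c\in\cl C(I)\setminus\cl C_1(I)$, put
\[A_c(T)=N\big(\cl C(T)\setminus\{c\}\big).\]

\medskip\noindent\emph{Step 1: lifts that are homotopic relative to $A_c(T)$ are identified.}
Call two such lifts a \emph{$c$-pair at $T$}. Let $S\leq T$. A $c$-pair at $S$ clearly restricts to a $c$-pair at $T$.

Conversely, let $h$ be a path exhibiting a $c$-pair $(s,s')$ at $T$. The map $P(S)\lra P(T)$ is a fibration between contractible spaces, so $s$ extends to some $\bar s\in L(S)$. We have
\[N\cl C(T)\cap A_c(S)=A_c(T).\]
So $h$ and the constant path at $\bar s|A_c(S)$ together give a path in
\[L\big(N\cl C(T)\cup A_c(S)\big).\]
Lift it to a path in $L(S)$ starting at $\bar s$. Its endpoints form a $c$-pair at $S$ that restricts to $(s,s')$.

Since $\Ord(I)$ is connected, we can therefore move a $c$-pair to any ordinal $T'$ without changing the $\approx$-class of either member. Write $c=(U,x)$ and choose distinct $i,j\in U$. The label $x(i,j)$ cannot lie above both $+_0$ and $-_0$. So there is a flat ordinal $T'$ with $T'(i,j)\not\leq x(i,j)$, and then $c\notin\cl C(T')$. Thus $A_c(T')$ is the whole of $N\cl C(T')$, and the members of a $c$-pair at $T'$ are equal. Hence $s\approx s'$.

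\medskip\noindent\emph{Step 2: lifts in the same path component of $L(T)$ are identified.}
Let $A$ and $A'$ lie between $N\cl C_1(I)$ and $N\cl C(T)$, and let $h$ be a homotopy from $s$ to $s'$ relative to $A\cap A'$. There is a path in $L(A\cup A')$ that is constant over $A$ and agrees with $h$ over $A'$. Lift it to a path $h'$ in $L(T)$ from $s$ to some $s''$.

Then $s$ and $s''$ are homotopic relative to $A$. The paths $h$ and $h'$ start at the same point and lift the same path in $L(A')$, so they end in the same path component of the fibre. That is, $s''$ and $s'$ are homotopic relative to $A'$.

Now every path in $L(T)$ is a homotopy relative to $N\cl C_1(I)$, and this is the intersection of the finitely many $A_c(T)$. By induction, the endpoints of the path are joined by a finite sequence of $c$-pairs, for varying $c$. Step~1 applies to each of them.

\medskip\noindent\emph{Step 3: all path components are identified.}
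It remains to show that $\colim_T\pi_0L(T)$ is a point. Choose a vertex $p$ of $D$. Evaluation at $p$ is a homotopy equivalence from $L(T)$ to the fibre of $P(T)\lra\Ot(I)$ over $d(p)$, naturally in $T$. Homotopy colimits commute with homotopy fibres over a fixed base, and $\Ot(I)\simeq O(I)$. So $\colim_T\pi_0L(T)$ is the set of components of the homotopy fibre of
\[\hocolim_{T\in\Ord(I)}P(T)\lra O(I).\]
By Remark~\ref{constant} we may replace $P(T)$ by $W_T$ here. By (\ref{hocolim}), the map $\hocolim_TW_T\lra|W(I)|$ is a weak equivalence. The homotopy fibre is therefore that of $\varphi:|W(I)|\lra O(I)$, which is connected because $\varphi$ is admissible.
\end{proof}

\subsection{The classification}

We can now assemble the two halves.

\begin{theorem}\label{main}
Let $m\geq2$, and let $\varphi:E_m\lra O$ be a morphism in the homotopy category of simplicial operads. The following are equivalent.
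\begin{enumerate}
\item There is a contractible simplicial $m$-operad $P$ and an isomorphism $\sym P\cong O$ in the homotopy category that carries $\varepsilon_P$ to $\varphi$.
\item The morphism $\varphi$ is admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{necessary} shows that (1) implies (2). Given (2), let $P$ and $\Ot$ be as in Section~\ref{two}, and consider the contractible simplicial $m$-operad $\Sing P$. We have maps
\[\colim_{T\in\Ord(I)}\Sing P(T)\lra(\sym\Sing P)(I)\lra\Sing\Ot(I).\]
The first is surjective by Lemma~\ref{surj}. The composite is bijective by Proposition~\ref{key}, applied to $D=\Delta^k$. Hence there is an isomorphism of operads
\[\sym\Sing P\cong\Sing\Ot,\]
and $\Ot\lra|O|$ is a weak equivalence by Lemma~\ref{sections}(2).

To identify the canonical morphism, let $\omega(T)$ be the preimage of $\kappa(T)$ in $W(I)$, and let $Q\lra\omega$ be a cofibrant replacement. Remark~\ref{constant} gives a map $Q\lra\Sing P\times\kappa$, with which we may compute $\varepsilon_{\Sing P}$. The maps from $\sym Q$ to $E_m$ and to $\Sing|O|$ both factor through the same map $\sym Q\lra W$. So the span they form represents $\varphi$.
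\end{proof}

\begin{remark}
The hypothesis $m\geq2$ is essential. A $1$-operad is a non-symmetric operad, and its symmetrisation is a disjoint union of copies of it in each arity. So every contractible $1$-operad gives $E_1$. In the proof, $m\geq2$ is what allows a $c$-pair to travel through $\Ord(I)$.
\end{remark}

\section{Globular operads in sets}\label{four}

So far the cells above dimension $m$ have been supplied by homotopy theory. We now replace them by actual cells, to obtain theories of weak higher category in the sense of \cite[Section~3]{che}.

Recall that a $d$-dimensional globular operad is a monad on $d$-globular sets with a cartesian monad map to the free strict $d$-category monad \cite[Corollary~6.2.4]{lei}. It is contractible if every cell between the arities of two parallel operations lifts to an operation between them, and parallel $d$-dimensional operations of the same arity are equal.

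Fix $n\geq1$. We use two facts from \cite[Sections~1.1 and~4.1]{che}.
\begin{itemize}
\item Trimble $n$-categories and their strict functors are the algebras for a contractible $n$-dimensional globular operad $R$, whose monad preserves coproducts.
\item The fundamental $n$-groupoid functor $\Pi_n$, from spaces to Trimble $n$-categories, preserves finite products.
\end{itemize}
The $k$-cells of $\Pi_nY$ are the maps from the $k$-disc to $Y$, taken up to homotopy relative to the boundary when $k=n$. Trimble $1$-categories are ordinary categories.

\begin{theorem}\label{globular}
Let $E_m\lra O$ be admissible and let $\Ot\simeq|O|$ be as in Section~\ref{two}. For each $n\geq1$ there is a contractible $(m+n)$-dimensional globular operad with the following property. The category of its algebras with exactly one cell in each dimension below $m$ is equivalent to the category of $\Pi_n\Ot$-algebras in Trimble $n$-categories.
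\end{theorem}

\begin{proof}
We first construct the operad, following the method of \cite[Theorem~4.1]{che}. Regard an $(m+n)$-globular set $A$ as an $(m-1)$-globular set with an $n$-globular set $A(a,a')$ for each parallel pair of $(m-1)$-cells. Let $R_*$ be the monad that applies $R$ to each $A(a,a')$.

Define a monad $M$ as follows. Below dimension $m$ it is the free strict $(m-1)$-category monad. On homs it is
\[(MA)(a,a')=\coprod_{\tau}\ \Pi_nP(T_\tau)\times\prod_iA(\partial i).\]
Here $\tau$ ranges over the $m$-pasting diagrams from $a$ to $a'$ whose cells of dimension less than $m$ are labelled in $A$. We write $T_\tau$ for the ordinal of $m$-cells $i$ of $\tau$, and $\partial i$ for the pair of labels on the source and target of $i$. By (T1), substitution of diagrams and composition in $P$ make $M$ a monad.

Finite products and coproducts of $R$-algebras are computed on underlying globular sets, and the composition maps of $\Pi_nP$ are maps of $R$-algebras. So $M$ lifts to a monad on $R_*$-algebras. This gives a distributive law, and a monad $MR_*$ whose algebras are those of the lifted monad.

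If we replace $P$ by the terminal $m$-operad and $R$ by the strict $n$-category monad, the same construction gives the strict $(m+n)$-category monad. The comparison map from $MR_*$ is cartesian, since on homs it is built from projections and the cartesian map defining $R$ by taking products and coproducts. So $MR_*$ is a globular operad.

It has one operation of each arity in dimensions below $m$. An arity of dimension $m+k$ consists of an $m$-pasting diagram $\tau$ and a $k$-pasting diagram $\alpha_i$ for each of its $m$-cells. The operations of this arity form the set
\[\big(\Pi_nP(T_\tau)\big)_k\times\prod_iR_{\alpha_i},\]
where $R_\alpha$ is the set of operations of $R$ of arity $\alpha$. This set is non-empty for $k=0$, and for $k\geq1$ sources and targets are taken componentwise. Contractibility therefore follows from that of $P(T_\tau)$ and $R$.

We now identify the degenerate algebras. By (T2) and (T3), such an algebra is a Trimble $n$-category $A$ with strict functors
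\[a_T:\Pi_nP(T)\times A^I\lra A\qquad(T\in\Ord(I))\]
compatible with units and with composition along all maps of ordinals. A $\Pi_n\Ot$-algebra gives such a family by restriction. We show that every family arises in this way, and from only one algebra structure.

By Proposition~\ref{key} for discs, the $a_T$ factor uniquely through a function on the $k$-cells of $\Pi_n\Ot(I)\times A^I$ for $k<n$. For $k=n$ they factor at the level of representatives. This function respects homotopy relative to the boundary, because such a homotopy is a map from an $(n+1)$-disc and so lifts to $P(T)$. A lift of a cell restricts to lifts of its source and target, so we have a map of globular sets
\[a:\Pi_n\Ot(I)\times A^I\lra A.\]

A pasting diagram of cells in $\Pi_n\Ot(I)$ is represented by a map from a contractible finite CW complex. It therefore lifts to $\Pi_nP(T)$, and since $a_T$ is a strict functor, so is $a$. To see that $a$ respects operadic composition along $f:I\lra B$, lift the given cells to $P(S)$ and $P(T_b)$ for flat ordinals $S$ and $T_b$. These lifts compose in $P$, as in the proof of Lemma~\ref{surj}, and the $a_T$ respect that composition. The unit law and equivariance are inherited from the $a_T$. Finally, since every cell lifts, the two kinds of algebra have the same morphisms.
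\end{proof}

\begin{remark}
The extra structure is present in every algebra for this operad. The $(m-1)$-skeleton is strict, so the endomorphisms of the identity $(m-1)$-cell on any object form a degenerate algebra, and hence a $\Pi_n\Ot$-algebra.
\end{remark}

\section{What the classification gives}\label{five}

We finish by applying Theorems~\ref{main} and~\ref{globular} to particular operads. Call an operad \emph{$\Sigma$-free} if the symmetric groups act freely on it. A weak equivalence between $\Sigma$-free operads, in simplicial sets or in categories, does not change the homotopy theory of algebras \cite{bm03}. Note that $\Sing\Ot$ is $\Sigma$-free if $O$ is, since it maps to $\Sing|O|$.

\subsection{Homotopy types}

\begin{definition}
A contractible $m$-operad $P$ \textbf{realises} a pointed $(m-1)$-connected space $Y$ if some degenerate $P$-algebra, regarded as an $E_m$-algebra through $\varepsilon_P$, is equivalent to $\Omega^mY$.
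\end{definition}

By Theorem~\ref{batanin}, a cofibrant contractible $m$-operad realises every such space. Theorem~\ref{main} immediately gives the following.

\begin{corollary}\label{types}
Let $E_m\lra O$ be admissible with $O$ being $\Sigma$-free. There is a contractible $m$-operad whose degenerate algebras have the homotopy theory of $O$-algebras. It realises $Y$ exactly when $\Omega^mY$ is equivalent, as an $E_m$-algebra, to an $O$-algebra.
\end{corollary}

\begin{corollary}
For $m\geq2$ and $0\leq j\leq\infty$ there is a contractible $m$-operad whose symmetrisation is an $E_{m+j}$-operad. It realises an $(m-1)$-connected space if and only if that space is weakly equivalent to a $j$-fold loop space.
\end{corollary}

\begin{proof}
The standard map $E_m\lra E_{m+j}$ is admissible, since the spaces of $E_{m+j}$ are simply connected for $j\geq1$. If the $E_m$-structure on $\Omega^mY$ extends, the recognition principle \cite{may} gives an $(m+j-1)$-connected space $Y'$ with $\Omega^mY\simeq\Omega^{m+j}Y'$ as $E_m$-algebras. Hence $Y\simeq\Omega^jY'$. For $j=\infty$ we use a spectrum in place of $Y'$. The converse is clear.
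\end{proof}

\begin{examples}\mbox{}
\begin{enumerate}
\item Let $Y$ be a simply connected simplicial set with an involution, and with an equivariant map from $E_m(2)\simeq S^{m-1}$. Define an operad $O_Y$ by the formulae for $\cl G$, with labels in $Y$; this is the construction used for spheres in \cite{sin}. Each $O_Y(I)$ is a power of $Y$, and is a point for $|I|\leq1$. So the evident map $E_m\lra O_Y$ is admissible, and $Y$ is weakly equivalent to the space of binary operations in some contractible theory. The trivial involution and a constant map show that every simply connected homotopy type occurs. For $m\geq3$ we may instead attach cells to $S^{m-1}$ equivariantly, killing any chosen elements of its homotopy groups.

\item Postnikov sections can be formed by a product-preserving functor, and the map from $E_m$ to its $k$th section is admissible for $k\geq1$. For $m\geq3$ it is not an equivalence, since $S^{m-1}$ has non-zero homotopy groups in arbitrarily high degrees. So a contractible theory can have the expected symmetrisation through any given degree and still have the wrong one overall.
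\end{enumerate}
\end{examples}

\subsection{Weak $3$-categories}

In a braided monoidal category the pure braid group $PB_r$ acts on each tensor product of $r$ objects. Given a variety of groups $\mathfrak V$, call the category \textbf{$\mathfrak V$-braided} if the image of every one of these actions lies in $\mathfrak V$. The variety of all groups gives all braided monoidal categories, and the trivial variety gives the symmetric ones.

\begin{theorem}
For every variety of groups $\mathfrak V$ there is a contractible $3$-dimensional globular operad whose algebras with one $0$-cell and one $1$-cell are, up to equivalence, exactly the $\mathfrak V$-braided monoidal categories. Continuum many distinct classes of braided monoidal categories arise in this way.
\end{theorem}

\begin{proof}
Let $\cl B$ be the fundamental groupoid operad of $E_2$. It is $\Sigma$-free, its vertex groups are the $PB_r$, and its algebras are the braided monoidal categories up to equivalence \cite[Chapters~5 and~6]{fre}.

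Dividing each vertex group $G$ by its verbal subgroup $\mathfrak V(G)$ is a product-preserving functor on groupoids. It therefore turns $\cl B$ into a $\Sigma$-free operad $\cl B_{\mathfrak V}$. A $\cl B$-action factors through $\cl B_{\mathfrak V}$ precisely when the category is $\mathfrak V$-braided.

The map $E_2\lra N\cl B_{\mathfrak V}$ is admissible. Apply Theorem~\ref{globular} with $m=2$ and $n=1$. The operad $\Pi_1\Ot$ is $\Sigma$-free and equivalent to $\cl B_{\mathfrak V}$, compatibly with the maps from $E_2$ by Remark~\ref{constant}. This proves the first statement.

In the free $\cl B_{\mathfrak V}$-algebra on three objects, $PB_3$ acts on their tensor product with kernel exactly $\mathfrak V(PB_3)$. So the class of $\mathfrak V$-braided categories determines this subgroup. Since $PB_3\cong F_2\times\mathbb Z$, with $F_2$ free of rank two, the class determines the two-variable laws of $\mathfrak V$. Adian \cite{adi} constructed an infinite set of two-variable group laws, none of which follows from the others. Its subsets give continuum many distinct classes.
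\end{proof}

\end{document}
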